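\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{qprop}{Proposition}
\renewcommand{\theqprop}{\Alph{qprop}}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\runin}[1]{\par\medskip\noindent\textbf{\boldmath #1}\quad\ignorespaces}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\FP}{\mathrm{FP}}

\title{An elementary proof that $\SL_2(\Z[t,t^{-1}])$ is not of type $\FP_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the theorem of Bux--Wortman stated in the title by mapping a Cayley
graph to the plane and computing signed areas. A variant of the argument
answers their question about $\SL_n$ over rings of functions on curves.
\end{abstract}

\section{Introduction}

This note gives a short proof of the following result, which for $J=\Z$ is the
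main theorem of Bux--Wortman \cite[Proposition~A]{BW06}.

\begin{qprop}\label{propa}
Let $J$ be $\Z$ or any other integral domain. Then $\SL_2(J[t,t^{-1}])$ is not
of type $\FP_2$. In particular, it has no finite presentation.
\end{qprop}

Rings of integers in number fields are also covered by \cite{BW06}, and the
case of a general $J$ follows from work of Cobb \cite{Cobb}. What is new here
is the proof.

\runin{Type $\FP_s$}
A group $\Gamma$ has \emph{type $\FP_s$} when the trivial $\Z\Gamma$--module
$\Z$ has a projective resolution that is finitely generated in degrees at most
$s$. Finite presentability implies type $\FP_2$, which in turn implies finite
generation.

\runin{Earlier proofs}
Krsti\'c--McCool \cite{KM97} showed that $\SL_2(J[t,t^{-1}])$ is not finitely
presented. To rule out type $\FP_2$, Bux--Wortman apply Brown's filtration
criterion to a product of two Bruhat--Tits trees. For this they show that the
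cell stabilizers are arithmetic and invoke the Borel--Serre finiteness theorem.
Gandini \cite[Corollary~4.1]{Gandini} replaces the filtration by Kropholler's
theory of $\mathbf{H}\mathfrak{F}$--groups, but still needs the trees, the
stabilizers and Borel--Serre.

Two stronger theorems also imply the result. Knudson \cite{Knudson} shows that
$H_2(\SL_2(\Z[t,t^{-1}]);\Z)$ is not finitely generated, using amalgam
decompositions and spectral sequences. Cobb \cite{Cobb} shows that the second
cohomology of $\SL_2(J[t,t^{-1}])$ over the fraction field of $J$ has infinite
dimension, using a family of disjoint horoballs in the product of trees.

\runin{About the proof}
We attach a rational function to each matrix and read off two of its Laurent
coefficients. This maps the Cayley graph to a plane. Every short loop lands in
a horizontal or vertical line, while a certain commutator loop encloses area
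$1$. So the short loops do not generate the homology of the graph. No trees,
stabilizers or structure theorems for $\SL_2$ are involved, and the only
homological tool is Schanuel's lemma.

Several ingredients have precedents. The commutator is the one used in
\cite{KM97} and \cite{BW06}. The closest relative of our area is Cobb's local
cochain on the product of trees, which multiplies the same two coefficients of
a unipotent matrix. Signed area, or equivalently a central extension, is also
a familiar means of showing that a loop is hard to fill; compare \cite{BMS}.
The saving comes from formula \eqref{difference} below, which controls the two
coefficients on the whole group at once.

\runin{Rings of functions on curves}
Let $k$ be an algebraically closed field and let $K$ be the function field of
an irreducible smooth projective curve over $k$. Let $S_1,\dots,S_m$ be
disjoint, finite, nonempty sets of closed points. Following \cite{BW06}, a
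unital subring $R\leq K$ that is not contained in $k$ is an
\emph{$m$--place ring} if the set of poles of each element of $R$ is a union of
some of the $S_i$ (possibly none). Question~B of \cite{BW06} asks whether
$\SL_n(R)$ can be of type $\FP_{m(n-1)}$ for such a ring. Our method shows that
it cannot.

\begin{qprop}\label{propb}
If $R$ is an $m$--place ring and $n\geq2$, then $\SL_n(R)$ is not of type
$\FP_{m(n-1)}$.
\end{qprop}

Known cases include $m=1$, $n=2$ \cite{BW06}, rings of $S$--integers in global
function fields \cite{BW07}, the ring $\Z[t]$ \cite{BMW}, and the ring
$\Z[t,t^{-1}]$ \cite{Gandini}. We know of no earlier proof of the general
statement.

\runin{Outline of the paper}
Section~\ref{sec:plane} contains the entire proof of Proposition~\ref{propa}.
Section~\ref{sec:comments} is a supplement that proves Proposition~\ref{propb}.

\section{A map from the Cayley graph to the plane}\label{sec:plane}

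Put $\Gamma:=\SL_2(J[t,t^{-1}])$. Choose a field $F\supseteq J$ with an element
$\theta$ outside the fraction field of $J$. For $J=\Z$, take $F=\mathbb{C}$ and
$\theta=\sqrt{-1}$; in general, adjoin an indeterminate.

\runin{A rational function for each matrix}
For $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma$, the
Laurent polynomial $j(g):=c\theta+d$ is nonzero, because $(c,d)\neq(0,0)$ and
$1,\theta$ are linearly independent over $J$. Define
\[
  z(g):=\frac{a\theta+b}{c\theta+d}\in F(t).
\]
The numerator and denominator are the entries of the vector $ge$, where
$e:=\binom{\theta}{1}$. Hence
\begin{equation}\label{difference}
  z(g)-z(h)=\frac{\det(ge,he)}{j(g)\,j(h)}.
\end{equation}

Let $N\geq1$ be an integer, to be chosen at the end. We call $V\subseteq\Gamma$
\emph{$N$--small} if, for all $g,h\in V$, the Laurent polynomial $\det(ge,he)$
has all its exponents strictly between $-N$ and $N$. A finite set is $N$--small
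once $N$ is large. Since elements of $\Gamma$ have determinant $1$, every left
translate of an $N$--small set is $N$--small.

\runin{Two coordinates}
Expanding $z(g)$ at $\infty$ and at $0$, we define $x,y\colon\Gamma\to F$ by
\begin{align*}
  x(g)&:=\text{the coefficient of $t^{N}$ in } z(g)\in F((t^{-1})),\\
  y(g)&:=\text{the coefficient of $t^{-N}$ in } z(g)\in F((t)).
\end{align*}

\begin{lemma}\label{line}
On any $N$--small set $V$, at least one of $x$ and $y$ is constant.
\end{lemma}

\begin{proof}
Let $g,h\in V$, and consider the nonzero Laurent polynomial $q:=j(g)j(h)$. If
its highest exponent is $\geq0$, then $1/q\in F((t^{-1}))$ has only exponents
$\leq0$, and \eqref{difference} gives $x(g)=x(h)$. Otherwise its lowest
exponent is negative, so $1/q\in F((t))$ has only positive exponents, and
\eqref{difference} gives $y(g)=y(h)$. Thus any two elements of $V$ share a
coordinate.

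Suppose now that $x(g)\neq x(h)$ for some $g,h\in V$. Then $y(g)=y(h)$. Every
element of $V$ differs in $x$ from $g$ or from $h$, so it has this same value
of $y$.
\end{proof}

\runin{The area of a cycle}
Let $X$ be the Cayley graph of $\Gamma$ for some generating set. It has an
oriented edge from $g$ to $gs$ for each $g\in\Gamma$ and each generator $s$,
and $\Gamma$ acts on it from the left. We write $[g]$ for the vertex $g$ viewed
as a $0$--chain, and we extend $y$ additively to $0$--chains. In imitation of
$\int x\,dy$, define an additive map $A\colon C_1(X)\to F$ on the oriented edges
by
\[
  A(g\to gs):=x(g)\bigl(y(gs)-y(g)\bigr).
\]
Let $\gamma$ be a $1$--cycle. If $y$ is constant on its vertices, every edge
contributes $0$ to $A(\gamma)$. If $x$ has a constant value $x_0$ there, then
$A(\gamma)=x_0\,y(\partial\gamma)=0$. So Lemma~\ref{line} yields:

\begin{lemma}\label{zero}
If the vertices of a $1$--cycle $\gamma$ lie in an $N$--small set, then
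$A(\gamma)=0$.
\end{lemma}

\runin{A cycle of area one}
Consider the commuting matrices
\[
  u:=\begin{pmatrix}1&t^{N}\\0&1\end{pmatrix},\qquad
  w:=\begin{pmatrix}1&t^{-N}\\0&1\end{pmatrix}.
\]
We have $z(ug)=z(g)+t^N$ and $z(wg)=z(g)+t^{-N}$. Thus left multiplication by
$u$ adds $(1,0)$ to $(x,y)$, and left multiplication by $w$ adds $(0,1)$.

Choose edge paths $\sigma$ from $1$ to $u$ and $\tau$ from $1$ to $w$, and
regard them as $1$--chains. The definition of $A$ gives
\[
  A(u\tau)=A(\tau)+y(\partial\tau)=A(\tau)+1,\qquad A(w\sigma)=A(\sigma).
\]
The chain $\gamma_N:=\sigma+u\tau-w\sigma-\tau$ has boundary $[uw]-[wu]=0$.
We have shown:

\begin{lemma}\label{one}
The chain $\gamma_N$ is a $1$--cycle, and $A(\gamma_N)=1$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{propa}]
Suppose $\Gamma$ is of type $\FP_2$. Then we may build $X$ from a finite
generating set. Writing $Z_1(X)$ for the module of $1$--cycles, we have an exact
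sequence
\[
  0\to Z_1(X)\to C_1(X)\to C_0(X)\to\Z\to0
\]
in which $C_1(X)$ and $C_0(X)$ are finitely generated free $\Z\Gamma$--modules.
For a group of type $\FP_2$, the left-hand term of any such sequence is finitely
generated, by Schanuel's lemma \cite[Proposition~VIII.4.3]{Brown}. So the
translates of finitely many cycles span $Z_1(X)$ over $\Z$.

Choose $N$ so that the vertex sets of these finitely many cycles are
$N$--small. The same then holds for all their translates. By Lemma~\ref{zero},
$A$ vanishes on $Z_1(X)$. This contradicts Lemma~\ref{one}.
\end{proof}

\section{Comments on rings of functions on curves}\label{sec:comments}

We turn to Proposition~\ref{propb}. Now $\Gamma:=\SL_n(R)$, and $U\leq\Gamma$ is
the group of upper unitriangular matrices. There will be $m(n-1)$ coordinates
instead of two, and a cup product will replace the area.

\runin{Valuations}
A set $S_i$ in which no element of $R$ has a pole can be deleted from the list.
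This lowers $m$, and so only strengthens the claim. We delete all such sets; at
least one set remains, as $R\not\subseteq k$. For each $i$, let $v_i$ be the
order of vanishing at a chosen point of $S_i$, and let $\mathcal{O}_i\leq K$ be
its valuation ring. Then:
\begin{enumerate}
\item[(a)] each $v_i$ is unbounded below on $R$;
\item[(b)] each nonzero $f\in R$ satisfies $v_i(f)\leq0$ for some $i$.
\end{enumerate}
For (a), take powers of a function with poles along $S_i$. For (b), an element
of $R$ that vanishes at all the chosen points has no poles. It is therefore
constant, and hence zero.

\runin{Coordinates}
Fix $i$. Every $g\in\Gamma$ has an Iwasawa decomposition $g=b\kappa$, with
$b\in\SL_n(K)$ upper triangular and $\kappa\in\SL_n(\mathcal{O}_i)$. (Move an
entry of least valuation in the last row to the corner by a signed permutation
of columns, clear the rest of that row by column operations, and induct.)
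Choose a decomposition for one element $g$ of each coset $Ug$, and use
$ug=(ub)\kappa$ for the others. For $1\leq l<n$, put
$z_{i,l}(g):=b_{l,l+1}/b_{l+1,l+1}$. Then
\begin{equation}\label{shift}
  z_{i,l}(ug)=z_{i,l}(g)+u_{l,l+1}\qquad(u\in U,\ g\in\Gamma).
\end{equation}
The next lemma plays the role of Lemma~\ref{line}.

\begin{lemma}\label{slow}
Let $V\subseteq\Gamma$ be finite. There is an integer $N$ such that for every
$g\in\Gamma$, some pair $(i,l)$ satisfies
\[
  v_i\bigl(z_{i,l}(gh)-z_{i,l}(g)\bigr)\geq-2N\qquad\text{for all }h\in V.
\]
\end{lemma}

\begin{proof}
Choose $N$ so that every $v_i$ is at least $-N$ on all entries of $h$ and
$h^{-1}$, for all $h\in V$. Given $g$, use (b) to find $i$ such that some entry
$f$ of the last row of $g$ has $v_i(f)\leq0$. Let $g=b\kappa$ be the
decomposition chosen for this $i$. Since $f\in b_{n,n}\mathcal{O}_i$, we have
$v_i(b_{n,n})\leq0$. The numbers $v_i(b_{1,1}),\dots,v_i(b_{n,n})$ sum to zero
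and $n\geq2$, so they cannot be strictly increasing. Choose $l$ with
$v_i(b_{l,l})\geq v_i(b_{l+1,l+1})$.

For $h\in V$, let $gh=b'\kappa'$ be the chosen decomposition. The matrix
$c:=b^{-1}b'=\kappa h(\kappa')^{-1}$ is upper triangular, and $v_i$ is at least
$-N$ on all entries of $c$ and $c^{-1}$. From $b'=bc$ we get
\[
  z_{i,l}(gh)-z_{i,l}(g)
  =\frac{b_{l,l}}{b_{l+1,l+1}}\cdot c_{l,l+1}\cdot\frac{1}{c_{l+1,l+1}}.
\]
The last factor is an entry of $c^{-1}$, so the three factors have valuations at
least $0$, $-N$ and $-N$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propb}]
Put $d:=m(n-1)$, and suppose that $\Z$ has a projective $\Z\Gamma$--resolution
$P_*$ with $P_d$ finitely generated. Let $B_*=\Z[\Gamma^{*+1}]$ be the standard
resolution, and let $\phi\colon P_*\to B_*$ be a chain homotopy equivalence over
$\Z\Gamma$. There is a finite set $V\subseteq\Gamma$ such that $\phi(P_d)$ lies
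in the span of the tuples in $\bigcup_{g\in\Gamma}(gV)^{d+1}$. Take $N$ from
Lemma~\ref{slow}.

List the pairs $(i,l)$ as $(i_1,l_1),\dots,(i_d,l_d)$. By (a), we can choose
$f_1,\dots,f_d\in R$ in turn so that
\[
  v_{i_s}(f_s)<-2N\qquad\text{and}\qquad
  v_{i_s}(f_s)<v_{i_s}(f_r)\ \text{ for } r<s.
\]
Choose a $k$--linear map $\lambda_s\colon K\to k$ that sends $f_s$ to $1$ and
vanishes on the subspace $\{f\in K\mid v_{i_s}(f)>v_{i_s}(f_s)\}$. Put
$x_s:=\lambda_s\circ z_{i_s,l_s}$. By Lemma~\ref{slow}, on each translate $gV$
some $x_s$ is constant. So the cochain
\[
  \omega(g_0,\dots,g_d):=\prod_{s=1}^{d}\bigl(x_s(g_s)-x_s(g_{s-1})\bigr)
\]
satisfies $\omega\circ\phi=0$.

Up to sign, $\omega$ is the cup product of the coboundaries of the $x_s$, so it
is a cocycle. By \eqref{shift}, we have $x_s(ug)=x_s(g)+\chi_s(u)$, where
$\chi_s\colon U\to k$ is the homomorphism $u\mapsto\lambda_s(u_{l_s,l_s+1})$.
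Thus $\omega$ is $U$--invariant. Since $\phi$ is also a homotopy equivalence over
$\Z U$, and $\omega\circ\phi=0$, the cocycle $\omega$ is the coboundary of a
$U$--invariant cochain. Restricting to tuples from $U$, we obtain
\[
  \chi_1\cup\dots\cup\chi_d=0\quad\text{in } H^d(U;k).
\]

Let $E$ be the $n\times n$ matrix with ones just above the diagonal and zeros
elsewhere. The matrices $I+f_rE$, for $1\leq r\leq d$, commute, so they define a
homomorphism $\Z^d\to U$. The values $\chi_s(I+f_rE)=\lambda_s(f_r)$ form a
triangular matrix with ones on the diagonal. Hence the $\chi_s$ pull back to a
basis of $H^1(\Z^d;k)$. The product of this basis is nonzero, because
$H^*(\Z^d;k)$ is the exterior algebra on $H^1(\Z^d;k)$. This is a contradiction.
\end{proof}

\end{document}
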